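# A short proof of generic uniqueness of isoperimetric regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu proved that, for a generic Riemannian metric on a closed manifold of any dimension, the isoperimetric region of a prescribed volume fraction is unique, up to complementation at half volume. We give a shorter and more elementary proof, based on one comparison along the conformal path $(1+tu)^{2/n}g$. The proof also shows that uniqueness is generic within every conformal class.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n+1\ge2$. Regions in $M$ are measurable sets, identified when they differ by a set of volume zero. For a smooth metric $g$, write $V_g$ for volume and $P_g$ for perimeter. For $0<m<V_g(M)$, put
$$
I(g,m)=\inf\{P_g(E):V_g(E)=m\},
$$
and let $\mathcal I(g,m)$ be the set of minimizers. A property is *generic* if it holds outside a countable union of closed nowhere dense sets.

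**Theorem.** *Let $\mathscr G$ be either the space of all smooth metrics on $M$ or any one conformal class of smooth metrics, with the $C^\infty$ topology.*

*(a) Fix $s\in(0,1)$. For generic $g\in\mathscr G$, the set $\mathcal I(g,sV_g(M))$ consists of exactly one region if $s\ne\frac12$, and of exactly one pair $E,E^c$ if $s=\frac12$.*

*(b) Fix $m_0>0$. For generic $g$ in $\{g\in\mathscr G:V_g(M)>m_0\}$, the set $\mathcal I(g,m_0)$ consists of exactly one region.*

*(c) For generic $(g,m)$ in $\mathscr P=\{(g,m)\in\mathscr G\times\mathbb R:0<m<V_g(M)\}$, the set $\mathcal I(g,m)$ consists of exactly one region.*

Each of these parameter spaces is homeomorphic to an open subset of a Fréchet space. Generic properties therefore hold on dense $G_\delta$ sets.

### Previous results

When $\mathscr G$ is the space of all metrics, the theorem is due to Niu [11]. Part (a) is his main result, Theorem 1, and parts (b) and (c) are his Theorem 2. Earlier generic results concern quantitative stability in dimensions at most seven (Chodosh, Engelstein and Spolaor [2]) and regularity in dimension eight (Marshall-Stevens, Niu and Parise [10]). From dimension eight on, isoperimetric boundaries can be singular [8, 9].

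To my knowledge, Niu's proof is the only one in the literature. It has the following steps.

1. Deform the metric by Ebin's volume-preserving paths $ge^{tA}$ [3], and expand the perimeter with a uniform remainder.
2. Encode the first variation in a trace-free tensor-valued measure. Show that this measure determines the region up to complement, and prove its continuity using Reshetnyak's theorem.
3. Choose $A$ using Sharp's theorem [12] on generic Gâteaux differentiability of convex functions on separable Fréchet spaces.
4. Prove a selection principle for the minimizers as $t\downarrow0$, and apply a Baire argument to the diameter of the set of minimizers.

### What is new

We allow the perturbation to change the volume. For $g_t=(1+tu)^{2/n}g$, the perimeter of a region $E$ is exactly $P_g(E)+t\int u\,d\mu_E$, where $\mu_E$ is its perimeter measure. Restoring the volume constraint costs $O(t\int u\,dV_g)$. If a minimizer $F$ persists under these perturbations, comparison with any other minimizer $E$ gives
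$$
\mu_F\le\mu_E+\Lambda V_g
$$
for some constant $\Lambda$. Since $\mu_F$ lives on a set of volume zero, the last term can be dropped, and uniqueness follows. Persistence is generic for a soft topological reason.

This argument needs no volume-preserving deformations, tensor measures, Reshetnyak theorem or convex analysis. Like Niu's, it uses no regularity theory for minimizers. It proves (a), (b) and (c) at once. The statement within a conformal class is new. The deformations of [11] cannot give it, because a conformal change that preserves the volume form is trivial.

The new step is Proposition 4. The three lemmas before it are known in substance, and we prove them in full. Lemma 1 is a version of Almgren's volume-fixing variation ([1]; see [6, Lemma 17.21]). Lemma 2 combines the usual compactness argument with Fort's theorem [4]. Volume fixing, compactness and the statement of Lemma 3 are also used in [11].

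Deriving generic uniqueness from continuity of a set-valued map is a classical idea; see Kenderov [5]. Scalar perturbations were used to obtain uniqueness by Smale [13] for homological minimizers and by Mañé [7] for minimizing measures. In those two problems the constraint does not depend on the perturbation.

## 2. Standard facts

Let $\mathcal S$ be the space of regions, with the distance $d(E,F)=V_{g_*}(E\triangle F)$ for a fixed reference metric $g_*$. It is a subspace of $L^1(M)$, hence separable. The perimeter is
$$
P_g(E)=\sup\Big\{\int_E\operatorname{div}_gX\,dV_g:\ X\text{ a smooth vector field},\ |X|_g\le1\Big\}.
$$
When finite, it is the total mass of the Radon measure $\mu_E=|D\chi_E|_g$.

Let $\partial^*E$ be the set of points $x$ at which $E$ *blows up to a half-space*. This means that, in a chart centred at $x$, the dilates $E/\rho$ converge in $L^1_{\rm loc}$, as $\rho\downarrow0$, to a half-space whose boundary contains $0$. The notion is independent of the chart and the metric, and it is preserved by diffeomorphisms. For a set of finite perimeter, $\partial^*E$ agrees with the reduced boundary up to an $\mathcal H^n$-null set.

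We use only the following textbook facts. They pass from $\mathbb R^{n+1}$ to $M$ by means of charts.

**(F1)** The function $P_g$ is lower semicontinuous on $\mathcal S$, and every sequence with bounded perimeter has a convergent subsequence [6, Proposition 12.15, Theorem 12.26]. By the direct method, $\mathcal I(g,m)\neq\emptyset$.

**(F2)** If $P_g(E)<\infty$, then $\mu_E$ is the restriction of the Hausdorff measure $\mathcal H^n_g$ to $\partial^*E$ [6, Theorems 15.5, 15.9, 16.2]. In particular, $V_g(\partial^*E)=0$, and for every smooth $w>0$,
$$
P_{w^{2/n}g}(E)=\int w\,d\mu_E. \tag{1}
$$

**(F3)** If $P_g(E)=0$, then $E=\emptyset$ or $E=M$, because a function with zero distributional gradient on a connected manifold is constant. For sets of finite perimeter, $\mu_{E\triangle F}\le\mu_E+\mu_F$, because $\chi_{E\triangle F}=|\chi_E-\chi_F|$.

## 3. Three lemmas

**Lemma 1 (volume correction).** *Let $(g,m)\in\mathscr P$ and $E\in\mathcal I(g,m)$. There is a constant $C>0$ such that, for all $(h,r,G)$ in a neighbourhood of $(g,m,E)$ in $\mathscr P\times\mathcal S$,*
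$$
I(h,r)\le e^{C|V_h(G)-r|}\,P_h(G).
$$

*Proof.* By (F3), $P_g(E)>0$. So there is a smooth vector field $X$ with $\int_E\operatorname{div}_gX\,dV_g=2$. Let $\phi_\tau$ be its flow. The derivative
$$
\frac{d}{d\tau}V_h(\phi_\tau(G))=\int_G\frac{\partial}{\partial\tau}\big(\phi_\tau^*\,dV_h\big)
$$
is jointly continuous in $(\tau,h,G)$, since the integrand depends continuously on $(\tau,h)$ in the uniform norm. It equals $2$ at $(0,g,E)$. Hence, for some $\tau_0>0$, it is at least $1$ whenever $|\tau|\le\tau_0$ and $(h,G)$ is near $(g,E)$.

For $(h,r,G)$ near $(g,m,E)$ we also have $|V_h(G)-r|\le\tau_0$. The intermediate value theorem then gives $\tau$ with
$$
V_h(\phi_\tau(G))=r,\qquad|\tau|\le|V_h(G)-r|.
$$
Choose $K>0$ such that the Lie derivative satisfies $-2Kh\le\mathcal L_Xh\le2Kh$ for all $h$ near $g$. Then $\phi_\tau$ is $e^{K|\tau|}$-Lipschitz for $h$. By (F2),
$$
I(h,r)\le P_h(\phi_\tau(G))\le e^{nK|\tau|}P_h(G).
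$$
Take $C=nK$. ∎

To treat the three parts of the theorem together, let $\mathscr X\subset\mathscr P$ be, respectively,
$$
\text{(a) }\{(g,m):m=sV_g(M)\},\qquad\text{(b) }\{(g,m):m=m_0\},\qquad\text{(c) }\mathscr P.
$$
In cases (a) and (b), the map $(g,m)\mapsto g$ is a homeomorphism from $\mathscr X$ onto the space of metrics in the theorem.

For $p\in\mathscr X$, call a minimizer $F\in\mathcal I(p)$ *persistent* if
$$
\operatorname{dist}(F,\mathcal I(q))\to0\qquad\text{as }q\to p\text{ in }\mathscr X.
$$

**Lemma 2 (persistence is generic).** *For generic $p\in\mathscr X$, every $F\in\mathcal I(p)$ is persistent.*

*Proof.* We first show that, for every closed $B\subset\mathcal S$, the set
$$
Z_B=\{p\in\mathscr X:\mathcal I(p)\cap B\ne\emptyset\}
$$
is closed in $\mathscr X$. Let $(g_i,m_i)\to(g,m)$ in $\mathscr X$, and let $E_i\in\mathcal I(g_i,m_i)\cap B$. Lemma 1, with $G=E$ a fixed element of $\mathcal I(g,m)$, gives $\limsup I(g_i,m_i)\le I(g,m)$. The volumes and perimeters for $g_i$ and $g$ agree up to factors that tend to $1$ uniformly over all regions. Hence
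$$
V_g(E_i)\to m,\qquad\limsup P_g(E_i)\le I(g,m).
$$
By (F1), a subsequence of $(E_i)$ converges to an element of $\mathcal I(g,m)\cap B$. Thus $Z_B$ is closed, and so its boundary $\partial Z_B$ in $\mathscr X$ is closed and nowhere dense.

Now let $B$ range over the closed balls of positive rational radius centred in a countable dense subset of $\mathcal S$. A generic $p$ lies in none of the sets $\partial Z_B$. Given such a $p$, a minimizer $F\in\mathcal I(p)$ and $\delta>0$, choose one of these balls $B$ that contains $F$ and has diameter less than $\delta$. Then $p\in Z_B\setminus\partial Z_B$. So every $q$ near $p$ lies in $Z_B$, and therefore satisfies $\operatorname{dist}(F,\mathcal I(q))<\delta$. ∎

**Lemma 3.** *If $E$ and $F$ have finite perimeter and $\mu_E=\mu_F$, then $E=F$ or $E=F^c$.*

*Proof.* Let $G=E\triangle F$. By (F3), $\mu_G\le2\mu_E=2\mu_F$. So by (F2), $\mu_G$-almost every point lies in $\partial^*E\cap\partial^*F\cap\partial^*G$.

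This intersection is empty. Indeed, at a point of $\partial^*E\cap\partial^*F$, the dilates of $G$ converge to the symmetric difference of two half-spaces. Up to a null set, that limit is invariant under $y\mapsto-y$, so it is not a half-space.

Hence $\mu_G=0$, and (F3) gives $G=\emptyset$ or $G=M$. ∎

## 4. Persistence implies uniqueness

**Proposition 4.** *Let $(g,m)\in\mathscr X$ and $E,F\in\mathcal I(g,m)$. If $F$ is persistent, then $E=F$ or $E=F^c$.*

*Proof.* Write $I=I(g,m)$, and take all perimeter measures with respect to $g$. Let $C$ be the larger of the constants given by Lemma 1 at $(g,m,E)$ and at $(g,m,F)$.

Take any smooth function $u>0$. For $t>0$, put
$$
g_t=(1+tu)^{2/n}g,\qquad\varepsilon_t=V_{g_t}(M)-V_g(M).
$$
Since $dV_{g_t}=(1+tu)^{(n+1)/n}\,dV_g$,
$$
\lim_{t\downarrow0}\frac{\varepsilon_t}{t}=\frac{n+1}{n}\int u\,dV_g\le2\int u\,dV_g. \tag{2}
$$
Put $m_t=sV_{g_t}(M)$ in case (a), and $m_t=m$ in cases (b) and (c). Then $(g_t,m_t)\to(g,m)$ in $\mathscr X$ as $t\downarrow0$. By persistence, we can choose $F_t\in\mathcal I(g_t,m_t)$ with $F_t\to F$.

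The number $m_t-m$ lies in $[0,\varepsilon_t]$, and so does $V_{g_t}(G)-V_g(G)$ for every region $G$. Subtracting one from the other, for $G=F_t$ and for $G=E$, gives
$$
|V_g(F_t)-m|\le\varepsilon_t,\qquad|V_{g_t}(E)-m_t|\le\varepsilon_t.
$$
For small $t$, Lemma 1 applies to the triples $(g,m,F_t)$ and $(g_t,m_t,E)$. It yields
$$
I\le e^{C\varepsilon_t}P_g(F_t),\qquad I(g_t,m_t)\le e^{C\varepsilon_t}P_{g_t}(E).
$$
By (1), $P_{g_t}(G)=P_g(G)+t\int u\,d\mu_G$ for every $G$ of finite perimeter. Therefore
$$
e^{-C\varepsilon_t}I+t\int u\,d\mu_{F_t}\ \le\ P_{g_t}(F_t)\ =\ I(g_t,m_t)\ \le\ e^{C\varepsilon_t}\Big(I+t\int u\,d\mu_E\Big).
$$
Rearranging,
$$
\int u\,d\mu_{F_t}\le e^{C\varepsilon_t}\int u\,d\mu_E+\frac{e^{C\varepsilon_t}-e^{-C\varepsilon_t}}{t}\,I.
$$
The left side is the perimeter of $F_t$ in the fixed metric $u^{2/n}g$. Let $t\downarrow0$. Lower semicontinuity (F1) and (2) give
$$
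\int u\,d\mu_F\le\int u\,d\mu_E+4CI\int u\,dV_g.
$$

The constant $C$ was fixed before $u$ was chosen, and every continuous nonnegative function is a uniform limit of smooth positive ones. Hence
$$
\mu_F\le\mu_E+4CI\,V_g
$$
as measures. By (F2), $\mu_F$ is concentrated on a Borel set $N$ with $V_g(N)=0$. So for every Borel set $A$,
$$
\mu_F(A)=\mu_F(A\cap N)\le\mu_E(A\cap N)\le\mu_E(A).
$$
Both measures have total mass $I$, so $\mu_F=\mu_E$. Lemma 3 finishes the proof. ∎

**Proof of the Theorem.** Minimizers exist by (F1). By Lemma 2 and Proposition 4, for generic $(g,m)\in\mathscr X$ any two minimizers are equal or complementary. The complement of a minimizer has the same perimeter and has volume $V_g(M)-m$. It therefore belongs to $\mathcal I(g,m)$ exactly when $2m=V_g(M)$. This proves (a).

In cases (b) and (c), the set $\{(g,m)\in\mathscr X:2m=V_g(M)\}$ is closed. It is nowhere dense, because replacing $g$ by $\lambda g$ for any constant $\lambda>1$ leaves this set while staying in $\mathscr X$. Discarding it proves (b) and (c). ∎

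Intersecting the generic sets of (a) over all rational $s\in(0,1)$ gives [11, Corollary 1], now also within each conformal class.

## References

1. F. J. Almgren, Jr., *Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints*, Mem. Amer. Math. Soc. 4 (1976), no. 165.
2. O. Chodosh, M. Engelstein and L. Spolaor, *The Riemannian quantitative isoperimetric inequality*, J. Eur. Math. Soc. 25 (2023), 1711–1741.
3. D. G. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 11–40.
4. M. K. Fort, Jr., *Points of continuity of semi-continuous functions*, Publ. Math. Debrecen 2 (1951), 100–102.
5. P. Kenderov, *Semi-continuity of set-valued monotone mappings*, Fund. Math. 88 (1975), 61–69.
6. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
7. R. Mañé, *Generic properties and problems of minimizing measures of Lagrangian systems*, Nonlinearity 9 (1996), 273–310.
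8. K. Marshall-Stevens and G. Niu, *Isoperimetry by stretching*, arXiv:2603.12363 (2026).
9. K. Marshall-Stevens and G. Niu, *Isoperimetry of singular CMC hypersurfaces*, arXiv:2610.13423 (2026).
10. K. Marshall-Stevens, G. Niu and D. Parise, *Generic regularity of isoperimetric regions in dimension eight*, preprint (2025).
11. G. Niu, *Generic uniqueness of isoperimetric regions in arbitrary dimension*, arXiv:2609.20790 (2026).
12. B. Sharp, *The differentiability of convex functions on topological linear spaces*, Bull. Austral. Math. Soc. 42 (1990), 201–213.
13. N. Smale, *Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds*, Comm. Anal. Geom. 1 (1993), 217–228.
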